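\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Parabolic characters of knots and reduction modulo $2$}
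\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove the conjecture of B\'enard and Detcherry that the signed number of
parabolic characters of a small knot $K$ is $(\det K-1)/2$. The formula is a
sum of local identities, indexed by characters modulo $2$, which hold at
isolated points for every knot. The same method shows that the $\SL$- and
$\PGL$-character schemes of a closed irreducible non-Haken $3$-manifold have
equal lengths.
\vskip 2mm

\noindent\emph{AMS classification:} Primary 57K10; Secondary 57K31; 14M35.

\vskip 2mm

\noindent\emph{Keywords:} Character varieties, parabolic representations, knot
determinant, characteristic $2$.
\end{abstract}

\section{Introduction}\label{s:introduction}

Representations of knot groups that send the meridians to parabolic matrices
have been studied since the work of Riley \cite{Riley}. For a hyperbolic knot
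they include a lift of the holonomy. Our aim is to show that their number,
counted with natural signs, is governed by the determinant of the knot.

Let $K\subset{\mathbf S}^3$ be a knot with meridian $\mu$ and longitude
$\lambda$. An $\SL(\C)$-character $\chi$ of its group is \emph{parabolic} if it
is irreducible and $\chi(\mu)=2$. Then $\chi(\lambda)=\pm2$. Let $n_\pm$ be the
number of parabolic characters with $\chi(\lambda)=\pm2$, each counted with its
multiplicity in the subscheme $\{\chi(\mu)=2\}$ of the character scheme. These
numbers are finite if $K$ is \emph{small}, that is, if its exterior contains no
closed essential surface.

For $2$-bridge knots, Riley's results give $n_+=0$ and $n_-=(\det K-1)/2$. For
other knots both signs occur, although lifts of the holonomy always have
$\chi(\lambda)=-2$ \cite{Calegari}. B\'enard and Detcherry conjectured that
Riley's value is that of the difference $n_--n_+$ for every small knot; we
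quote the conjecture from \cite[Equation~(1)]{CKKY}. In that paper Cho, Kim,
Kim, and Yoon verified it by computer for the $1958$ small knots with at most
$12$ crossings. They also found that multiplicities cannot be ignored, and that
the formula holds for all but ten of the $926$ large knots in that range which
have finitely many parabolic characters. Our main result proves the conjecture.

\begin{Theorem}\label{thm:main}
If $K\subset{\mathbf S}^3$ is a small knot, then
$$n_--n_+=\frac{\det K-1}{2}.$$
\end{Theorem}

The starting point is an idea of Paoluzzi and Porti \cite{PP}. For a hyperbolic
knot of odd prime period $p$, they describe curves of characters fixed by the
symmetry which are labelled by $p$th roots of unity and are Galois conjugate.
In characteristic $p$ the labels collapse, because elements of order $p$ become
parabolic. We use this mechanism at the prime $2$, which they exclude, for the
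involution of the character variety that changes the sign of the meridian. The
irreducible fixed points of this involution are the $(\det K-1)/2$ binary
dihedral characters \cite{Klassen}. Modulo $2$ they become parabolic, and the
two signs of $\chi(\lambda)$ merge.

This suggests counting over one character modulo $2$ at a time. Let
$k=\bar\F_2$. In Section~\ref{s:chvar} we fix a $2$-adic valuation on $\C$ with
residue field $k$. For an $\SL(k)$-character $\bar\chi$, let $n_\pm(\bar\chi)$
be the contribution to $n_\pm$ of the characters that are integral for this
valuation and reduce to $\bar\chi$. The next result does not require $K$ to be
small.

\begin{Theorem}\label{thm:local}
Let $K\subset{\mathbf S}^3$ be any knot. Let $\bar\chi$ be an irreducible
$\SL(k)$-character of its group with $\bar\chi(\mu)=0$, which is isolated among
such characters. Then $n_\pm(\bar\chi)$ are finite and
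$$
n_-(\bar\chi)-n_+(\bar\chi)=
\begin{cases}
1&\text{if the representation has dihedral image,}\\
0&\text{otherwise.}
\end{cases}
$$
\end{Theorem}

It follows that the prime $2$ is responsible for every exception among large
knots. If $n_\pm$ are finite and the formula of Theorem~\ref{thm:main} fails,
then either a parabolic character is non-integral at $2$, or there are
infinitely many parabolic characters in characteristic $2$
(Corollary~\ref{c:integral}).

We obtain Theorem~\ref{thm:local} by Dehn filling from a local identity for
closed manifolds, Proposition~\ref{p:identity}. That identity has a second
consequence.

\begin{Theorem}\label{thm:closed}
Let $M$ be a closed, orientable, irreducible, non-Haken $3$-manifold. The
coordinate rings of its $\SL(\C)$- and $\PGL(\C)$-character schemes have the
same finite dimension over $\C$.
\end{Theorem}

This is a classical counterpart of the Langlands duality for skein modules
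conjectured by Ben-Zvi, Gunningham, Jordan, and Safronov \cite{Jordan}. We
neither use nor prove anything about skein modules. The local identity has the
shape of the mirror symmetry of Hausel and Thaddeus \cite{HT}, in which a
signed count equals a contribution from fixed points.

To prove it, we deform the equations of a Heegaard splitting into those of a
spherical manifold. The deformation is an algebraic analogue of Goldman's twist
flows \cite{Goldman} and of the holonomy perturbations of gauge theory. The
relevant dihedral solutions of the generic equations are Galois conjugate, so
one example determines the contribution of all of them.

Section~\ref{s:heegaard} contains the topological input, and
Section~\ref{s:chvar} sets up character varieties and states the local
identity. The deformation is constructed in Section~\ref{s:systems} and reduced
modulo $2$ in Section~\ref{s:mod2}. In Section~\ref{s:closed} we prove the
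local identity and Theorem~\ref{thm:closed}. Theorems~\ref{thm:main}
and~\ref{thm:local} are proved in Section~\ref{s:knots}.

\section{Heegaard splittings and spherical manifolds}\label{s:heegaard}

Manifolds are connected and oriented. Let $D^*$ be the binary dihedral group of
order $12$ and $O^*$ the binary octahedral group. Their abelianisations are
$\Z/4$ and $\Z/2$. Thus each of ${\mathbf S}^3/D^*$ and ${\mathbf S}^3/O^*$ has
a unique non-zero class $a_0$ in $H^1(\,\cdot\,;\Z/2)$. Since $a_0^2$ is the
Bockstein of $a_0$, Poincar\'e duality gives $a_0^3=0$ in the first case and
$a_0^3\neq0$ in the second. We call a loop \emph{even} if $a_0$ vanishes on it,
and \emph{odd} otherwise.

\begin{Proposition}\label{p:heegaard}
Let $M$ be a closed $3$-manifold and $0\neq a\in H^1(M;\Z/2)$. There are a
manifold $M_0\in\{{\mathbf S}^3/D^*,{\mathbf S}^3/O^*\}$, a Heegaard splitting
$M_0=V\cup_\Sigma V'$, and even non-separating simple closed curves
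$c_1,\dots,c_m\subset\Sigma$ such that $M$ is obtained by composing the gluing
map with positive or negative Dehn twists along the $c_j$. Moreover $a$ agrees
with $a_0$ on $V$ and on $V'$.
\end{Proposition}

\begin{proof}
The oriented bordism group $\Omega_3(K(\Z/2,1))\cong\Z/2$ is detected by the
cube of the class \cite{CF}. For the appropriate $M_0$ there is therefore a
bordism from $(M_0,a_0)$ to $(M,a)$. Decompose it into $1$-, $2$-, and
$3$-handles, in this order.

The level after the $1$-handles is the connected sum of $M_0$ with copies of
${\mathbf S}^1\times{\mathbf S}^2$. By sliding feet of $1$-handles around an
odd loop, we may assume that the class vanishes on these copies. This level,
with its class, is then also the result of $0$-surgery on an unlink in a ball.
So the $1$-handles can be replaced by $2$-handles. As $a\ne0$, the same applies
to the $3$-handles. Hence $M$ is obtained by integral surgery on a link in
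$M_0$ with even components, and $a=a_0$ on the link exterior.

After stabilising a Heegaard surface, the link can be placed on it so that each
component is non-separating and its framing differs from the surface framing by
$\pm1$. The surgeries are then Dehn twists \cite{Lickorish}.
\end{proof}

Let $g\ge2$ be the genus of $\Sigma$. Let $F$ be the fundamental group of
$\Sigma$ minus an open disc, $\partial\in F$ the boundary loop, and $N$ the
kernel of $F\to\pi_1(V')$. Fix an epimorphism $\nu\colon\pi_1(V')\to\Z$ lifting
$a_0$.

\begin{definition}
A standard basis $x_1,y_1,\dots,x_g,y_g$ of $F$, with
$\partial=\prod_i[x_i,y_i]$, is \emph{adapted} if the $y_i$ bound a complete
system of discs in $V'$, $\nu(x_1)=1$, and $\nu(x_i)=0$ for $i\ge2$.
\end{definition}

\begin{remark}\label{r:adapted}
Every automorphism of $\pi_1(V')$ is induced by an orientation-preserving
homeomorphism fixing the disc \cite{Griffiths}. Hence every basis of
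$\pi_1(V')$ on which $\nu$ takes the values $1,0,\dots,0$ comes from an adapted
basis. The homology class of $y_1$ is dual to $\nu$, and $N/[F,N]$ injects into
$H_1(\Sigma;\Z)$. So the class of $y_1$ in $N/[F,N]$ is the same for all adapted
bases.
\end{remark}

\section{Twisted character varieties}\label{s:chvar}

Let $\Gamma$ be a finitely generated group. We regard
$X(\Gamma)=\operatorname{Hom}(\Gamma,\SL(\C))\git\SL(\C)$ as a scheme, possibly
non-reduced. Let $\cT(\Gamma)$ be the commutative ring with generators
$t_\gamma$, $\gamma\in\Gamma$, and relations $t_1=2$,
$t_{\gamma\delta}=t_{\delta\gamma}$, and
$t_\gamma t_\delta=t_{\gamma\delta}+t_{\gamma\delta^{-1}}$.

\begin{Proposition}[{\cite{BH,PS}, \cite[Theorems 2.12 and 2.22]{Chenevier}}]
\label{p:traces}
The ring $\cT(\Gamma)$ is finitely generated and has the following properties.
\begin{enumerate}
\item $\cT(\Gamma)\otimes\C=\C[X(\Gamma)]$.
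\item If $\Omega$ is an algebraically closed field of any characteristic, the
homomorphisms $\cT(\Gamma)\to\Omega$ correspond bijectively to the conjugacy
classes of semisimple representations $\Gamma\to\SL(\Omega)$.
\item If $R$ is a complete noetherian local ring with algebraically closed
residue field, every homomorphism $\cT(\Gamma)\to R$ with irreducible reduction
is the character of a representation $\Gamma\to\SL(R)$.
\end{enumerate}
\end{Proposition}

We also need the standard consequence of the action on a Bruhat--Tits tree.
Here \emph{integral} means integral over the image of $\Z$ in $\Omega$.

\begin{Proposition}[\cite{Bass,CS}; see \cite{GT} for positive characteristic]
\label{p:tree}
Let $Y$ be a compact irreducible $3$-manifold with empty or torus boundary. If
a representation $\pi_1(Y)\to\mathrm{PSL}_2(\Omega)$ has a non-integral trace,
then $Y$ contains a two-sided essential surface. The surface can be taken
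closed if all peripheral traces are integral. It can be taken closed or of
boundary slope $\mu$ if the slope $\mu$ has integral trace.
\end{Proposition}

Let $M$ be a closed $3$-manifold. A Heegaard splitting gives a cell structure
and a presentation of $\pi_1(M)$ with $g$ generators and relators
$r_1,\dots,r_g$. Each $\epsilon\in\{\pm1\}^g$ is a cellular $2$-cocycle. If its
class is $w\in H^2(M;\Z/2)$, the scheme of \emph{$w$-twisted characters} is
$$
X^w(M)=\{\phi\in\SL(\C)^g\mid r_i(\phi)=\epsilon_iI\text{ for all }i\}
\git\SL(\C).
$$
Equivalently, one takes the representations of the exterior of a link dual to
$w$ which send its meridians to $-I$. The group $H^1=H^1(M;\Z/2)$ acts on
$X^w(M)$ by changing signs, and other choices give equivariantly isomorphic
schemes. We have $X^0(M)=X(\pi_1(M))$. Since $\SL(\C)^g\to\PGL(\C)^g$ is a
Galois covering with group $\{\pm1\}^g$,
\begin{equation}\label{e:pgl}
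\C[X_{\PGL}(M)]=\bigoplus_w\C[X^w(M)]^{H^1}.
\end{equation}

\begin{notation}
Let $W$ be the ring of Witt vectors of $k=\bar\F_2$. We identify $\C$, as an
abstract field, with an algebraic closure of $W[1/2]$. This gives a valuation
on $\C$ with residue field $k$. A twisted character with values in the
valuation ring reduces to an untwisted character over $k$. We denote by
$\cO^w_{\bar\chi}$ the product of the local rings of $X^w(M)$ at the points
reducing to $\bar\chi$. The group $H^1$ acts on it.
\end{notation}

\begin{Proposition}\label{p:identity}
Let $M$ be a closed $3$-manifold, $0\ne a\in H^1(M;\Z/2)$, and $\bar\chi$ an
isolated point of the variety of characters of $\pi_1(M)$ over $k$. Then the
$\cO^w_{\bar\chi}$ are finite dimensional and
\begin{equation}\label{e:identity}
\sum_w(-1)^{\langle a\cup w,[M]\rangle}\dim\cO^w_{\bar\chi}
=\sum_w\Tr(a\mid\cO^w_{\bar\chi}).
\end{equation}
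\end{Proposition}

The proof will rest on the following two examples.

\begin{Lemma}\label{l:spherical}
The manifolds ${\mathbf S}^3/D^*$ and ${\mathbf S}^3/O^*$ have two characters
over $k$: the trivial one, and an irreducible one with image the symmetric
group $\mathfrak S_3$. For each of them, both sides of \eqref{e:identity} equal
$1$.
\end{Lemma}

\begin{proof}
In characteristic $2$, a normal $2$-subgroup acts trivially in a semisimple
representation. So these representations factor through $\mathfrak S_3$, which
gives the first claim. The groups being finite, the schemes $X^0$ and $X^w$,
$w\neq0$, are finite and reduced.

Let $\Z/2n$ be the abelianisation, $n\in\{1,2\}$. The reducible points of $X^0$
and $X^w$ are the pairs $\{\omega,\omega^{-1}\}$ with $\omega^{2n}=1$ and
$\omega^{2n}=-1$ respectively. There are $n+1$ and $n$ of them, and they reduce
to the trivial character. Only $\{i,-i\}$ is fixed by $\omega\mapsto-\omega$.

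At an irreducible point, an element of order $3$ has trace $\pm1$, so the
reduction is the non-trivial character. The only irreducible
$\PGL(\C)$-representation of $D^*$ has image $\mathfrak S_3$. It lifts, and
gives one point of $X^0$, fixed by $a_0$. The group $O^*$ has two, with images
$\mathfrak S_4$ and $\mathfrak S_3$. The first gives two points of $X^0$,
exchanged by $a_0$. The second does not lift, since $O^*$ has no quotient
$\Z/4$, and gives one fixed point of $X^w$.
\end{proof}

\section{Deforming the equations of a Heegaard splitting}\label{s:systems}

We keep the notation of Section~\ref{s:heegaard} and identify
$\operatorname{Hom}(\pi_1(V),\SL)$ with $\SL^g$. Let $Q$ be the spectrum of the
subring of $\Z[\SL^g]$ generated by traces. By Proposition~\ref{p:traces}, its
geometric points are the classes of semisimple representations $\phi$ of
$\pi_1(V)$. We call a point lying over $Q$ irreducible, central, or trivial if
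$\phi$ is so.

Let $\cA$ be the algebra of $2\times2$ matrices spanned over $\cO(Q)$ by the
words in the $g$ universal matrices. Its elements have trace and determinant in
$\cO(Q)$. For $U$ affine and flat over $Q$, put
$\cA_U=\cA\otimes_{\cO(Q)}\cO(U)$. The class $a$ acts on $Q$ and on $\cA$ by
changing the sign of odd words. This action is trivial modulo $2$.

\begin{definition}
A \emph{system} consists of an affine open subscheme $S$ of an affine space
over $\Z$, an affine scheme $U$ \'etale over $Q\times S$, and a homomorphism
$\rho\colon F\to\cA_U^\times$ such that
$$
\rho(\partial)=I,\qquad\det\rho(y_1)=1,\qquad
\rho(F)\text{ spans }\cA_U\text{ over }\cO(U).
$$
It is \emph{symmetric} if $U$ is an $a$-invariant open subscheme of $Q\times S$
and $a(\rho(\gamma))=(-1)^{a(\gamma)}\rho(\gamma)$ for all $\gamma\in F$. Its
\emph{scheme of solutions} $\cX\subset U$ is defined by
$$
\tr(\rho(\gamma)u)\tr(v)=\tr(\rho(\gamma)v)\tr(u),
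\qquad\gamma\in N,\quad u,v\in\cA_U.
$$
Given an adapted basis, we write $u_i=\rho(x_i)$ and $r_i=\rho(y_i)$.
\end{definition}

A geometric point of $U$ lies in $\cX$ if and only if all $r_i$ are scalar
there. Indeed, $\cA_U$ specialises to the algebra of scalar, diagonal, or all
matrices. In the last two cases the trace form is non-degenerate and
$\tr\neq0$, even in characteristic $2$.

Over $\Q$ we can say more. Let $\tilde U=U_\Q\times_Q\SL^g$, which is smooth
over $S_\Q$ of relative dimension $3g$, and let $\cY\subset\tilde U$ be the
subscheme where the $r_i$ are scalar. Equivariant matrix-valued functions are
spanned by words over the invariants \cite{Procesi}. So the invariants in the
ideal of $\cY$ are generated by the functions $2\tr(r_iu)-\tr(r_i)\tr(u)$, and
$$\cX_\Q=\cY\git\SL.$$
The function $z=\frac12\tr r_1$ on $\cX_\Q$ satisfies $z^2=1$. By
Remark~\ref{r:adapted} it does not depend on the adapted basis.

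We now construct a symmetric system joining $M_0$ to $M$. Let $c\subset\Sigma$
be an even non-separating simple closed curve. In a suitable standard basis
$x_i',y_i'$ of $F$, the loop $x_1'$ represents $c$, and a Dehn twist along $c$
sends $y_1'$ to $y_1'(x_1')^{\pm1}$ and fixes the other generators. The
\emph{deformed twist} with parameter $\alpha$ changes a homomorphism $\rho$
only on $y_1'$, by
$$
\rho(y_1')\longmapsto\rho(y_1')f,\qquad f=(1-\alpha)I+\alpha\rho(x_1')^{\pm1},
$$
after inverting $\det f$. Since $f^{\pm1}$ is a linear combination of $I$ and
$\rho(x_1')$, this preserves $\rho(\partial)$ and the span of $\rho(F)$. Since
$c$ is even, it preserves the symmetry condition. It multiplies $\det\rho(y_1)$
by $(\det f)^{\pm c\cdot y_1}$, and the intersection number $c\cdot y_1$ is
even.

Start from the universal homomorphism $F\to\pi_1(V)\to\cA^\times$ and apply
deformed twists along $c_1,\dots,c_m$ with parameters
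$\alpha=(\alpha_1,\dots,\alpha_m)$. Then $\det r_1=d^2$, where $d$ is a Laurent
monomial in the inverted determinants. Replace $r_1$ by $d^{-1}r_1$. The result
is a symmetric system over $S=\A^m_\Z$, which we call the \emph{main system}.

At $\alpha=\mathbf0=(0,\dots,0)$ and at $\alpha=\mathbf1=(1,\dots,1)$ all the
inverted determinants equal $1$, and the $r_i$ are the relators of $\pi_1(M_0)$
and of $\pi_1(M)$ respectively. Thus the complex fibre of $\cX$ over $\mathbf1$
consists of $2^g/|H^1|$ copies of each $X^w(M)$. The cocycle $\epsilon$ is
Poincar\'e dual to the sum of the loops $x_i\subset V'$ with $\epsilon_i=-1$,
so on these copies
\begin{equation}\label{e:z}
z=\epsilon_1=(-1)^{\langle a\cup w,[M]\rangle}.
\end{equation}
The same holds for $M_0$ over $\mathbf0$.

We need to know that multiplicities are conserved in a system. At reducible
points we use the following lemma; compare the study of critical points of
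$\C^*$-invariant functions in \cite{MvS}.

\begin{Lemma}\label{l:CM}
Let $X$ and $C$ be $n\times n$ matrices of indeterminates over an algebraically
closed field $\Omega$ of characteristic $0$. Let $\mathfrak a$ be the ideal
generated by the $2\times2$ minors of $X$ and the entries of $XC$ and $CX$.
Then $\Omega[X,C]/\mathfrak a$ is Cohen--Macaulay of pure dimension $n^2$.
\end{Lemma}

\begin{proof}
Strickland \cite{Strickland} proved that the quotient by
$\mathfrak b=\mathfrak a+(\det C)$ is a Cohen--Macaulay domain of dimension
$n^2$; it is the ring of the conormal variety of the matrices of rank at most
one. Let $\mathfrak c\supset\mathfrak a$ be generated by the entries of $X$.
Since $X\det C=XC\operatorname{adj}C$, we have
$\mathfrak b\cap\mathfrak c=\mathfrak a+\mathfrak c\det C=\mathfrak a$. The
quotients by $\mathfrak c$ and by $\mathfrak b+\mathfrak c$ are
Cohen--Macaulay of dimensions $n^2$ and $n^2-1$. The claim follows from the
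Mayer--Vietoris sequence of $\mathfrak b$ and $\mathfrak c$ and the depth
lemma.
\end{proof}

\begin{Proposition}\label{p:flat}
For any system, $\cX\to S$ is flat at every non-central point of
characteristic $0$ which is isolated in its fibre. For the main system it is
also flat at the central points of characteristic $0$ over $\mathbf0$, and at
those over $\mathbf1$ if $H_1(M;\Z)$ is finite.
\end{Proposition}

\begin{proof}
Extend scalars to an algebraically closed field $\Omega$ over which the point
$P$ is rational, and let $\phi\in\cY$ be a semisimple point above it. If $\cY$
is flat over $S$ at $\phi$, then $\cX$ is flat at $P$. Indeed, the non-flat
locus of $\cY$ is closed and invariant, so its image is closed and misses $P$,
and invariants form a direct summand.

The ideal $J$ of $\cY$ is generated by the $3g$ entries of the matrices
$$s_i=r_i-(r_i)_{22}I=\begin{pmatrix}e_i&f_i\\f_i^*&0\end{pmatrix}.$$
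Writing $\prod_i[u_i,r_i]-I=0$ as a telescoping sum gives
\begin{equation}\label{e:syzygy}
\sum_{i=1}^g\Big(\prod_{j<i}[u_j,r_j]\Big)(u_is_i-s_iu_i)\,u_i^{-1}r_i^{-1}=0.
\end{equation}
We read \eqref{e:syzygy} as four linear relations among the $e_i,f_i,f_i^*$.
Modulo $J$ their coefficients are those of the linear map
\begin{equation}\label{e:linear}
(s_i)\longmapsto\sum_ir_i^{-1}(u_is_iu_i^{-1}-s_i).
\end{equation}

\emph{Central points.} Up to signs, the Jacobian of the $3g$ equations along
the fibre is a presentation matrix of the first homology group, tensored with
the identity of $\mathfrak{sl}_2$. It is invertible, so $\cY$ is \'etale over
$S$ at $\phi$.

\emph{Irreducible points.} For the trace form, the orthogonal of the image of
\eqref{e:linear} at $\phi$ is the commutant of the $u_i$, which consists of
scalars. So \eqref{e:linear} has rank $3$, and near $\phi$ the ideal $J$ has
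$3g-3$ generators. Near $\phi$ the fibre of $\cY$ is a single orbit, of
dimension $3$. Thus $\cY$ is a relative complete intersection there, hence
flat.

\emph{Reducible non-central points.} Take $\phi$ diagonal. Some $u_l$ has
distinct eigenvalues at $\phi$. Let $Z\subset\tilde U$ be the locus where $u_l$
is diagonal with distinct eigenvalues, and let $T$ be the diagonal torus. The
map $\SL\times_TZ\to\tilde U$ is the \'etale double cover of an open set given
by choosing an eigenvalue of $u_l$. Hence $Z$ is smooth over $S$ and
$(\cY\cap Z)\git T\to\cX$ is \'etale.

Let $R_0$ be the completed local ring of $Z\git T$ at $\phi$, and let
$R=\cO(Z)\otimes_{\cO(Z)^T}R_0=\bigoplus_jR_j$, graded so that upper right
entries have weight $1$. The relative cotangent space of $Z$ at $\phi$ has
weight $0$ with multiplicity $g$, and weights $1$ and $-1$ with multiplicity
$n=g-1$. Call a column $v\in R_1^n$ and a row $v^*\in R_{-1}^n$
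\emph{coordinates} if they give bases of the last two weight spaces. By Luna's
theorem \cite{Luna}, coordinates generate $R$ over $R_0$, the entries of $v^*$
form a regular sequence, and
\begin{equation}\label{e:R0}
R_0\cong\hat\cO_S[[p_1,\dots,p_g,X]]/(2\times2\text{ minors of }X),
\qquad X=vv^*.
\end{equation}

The two off-diagonal entries of \eqref{e:syzygy} can be solved for $f_l$ and
$f_l^*$, because $u_l$ has distinct eigenvalues. Let $f$ be the column of the
other $f_i$ and $f^*$ the row of the other $f_i^*$. After substitution, the
upper left entry of \eqref{e:syzygy} becomes
$$
v^*f-f^*v+\sum_ih_ie_i=0,\qquad v\in R_1^n,\quad v^*\in R_{-1}^n,\quad
h_i\in R_0.
$$
Here $h_i\in R_1R_{-1}$, since all our matrices are diagonal modulo $R_1$ and
$R_{-1}$. By \eqref{e:linear}, and since $u_l$ is diagonal, $v_i$ and $v_i^*$
are congruent modulo $J$ to unit multiples of $(u_i)_{12}$ and $(u_i)_{21}$.

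As $\rho(F)$ spans $\cA_U$, it follows that $v$ and $f$ together span the
cotangent space of weight $1$, and $v^*$ and $f^*$ that of weight $-1$.
Replacing $(v,v^*)$ by $(v+Ef,v^*+f^*E)$ does not change $v^*f-f^*v$, and for a
generic constant matrix $E$ it gives coordinates. Next write $h_i=v^*E_iv$ with
matrices $E_i$ over $R_0$, and replace $f$ by $f+\sum_ie_iE_iv$. We now have
$JR=(e,f,f^*)$ and $v^*f=f^*v$.

We claim that $f=Cv$ and $f^*=v^*C$ for a single matrix $C$ over $R_0$. Write
$f^*=v^*C_0$. Then $v^*(f-C_0v)=0$, so $f-C_0v=\Theta\,(v^*)^{\mathsf T}$ with
$\Theta$ skew-symmetric of weight $2$. Write $\Theta=\sum_jv_j\Theta_j$ with
$\Theta_j$ skew-symmetric of weight $1$, and let $C_1$ be the matrix with
columns $\Theta_j(v^*)^{\mathsf T}$. Then $C_1v=f-C_0v$ and $v^*C_1=0$, so
$C=C_0+C_1$ will do.

Taking weight $0$ parts, we get $\hat\cO_{\cX,P}=R_0/(e,CX,XC)$. By
\eqref{e:R0} this is the quotient, by $g+n^2$ elements, of a completed local
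ring of $S\times\A^g\times\Spec(\Omega[X,C]/\mathfrak a)$. These elements are
the $e_i$ and the equations that give the indeterminates $C$ their values. That
local ring is Cohen--Macaulay of dimension $\dim S_\Omega+g+n^2$ by
Lemma~\ref{l:CM}. Since $P$ is isolated in its fibre, the $g+n^2$ elements and
local coordinates on $S$ form a system of parameters, hence a regular sequence.
This proves flatness.
\end{proof}

\section{Solutions in characteristic $2$}\label{s:mod2}

Let $\cX$ be the scheme of solutions of a system. We call a point $\xi\in\cX$,
not necessarily closed, \emph{admissible} if it has residue characteristic $2$
and is isolated in its fibre over $S$. Let $A$ and $B$ be the strict
henselisations of $\cX$ at $\xi$ and of $S$ at the image of $\xi$. Then $B$ is
a regular local ring, $A$ is finite over $B$, and $\Spec A$ is open and closed
in $\cX\times_S\Spec B$ \cite[18.5.11]{EGA}. If the system is symmetric, $a$ is
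the identity modulo $2$, so it induces a $B$-linear involution of $A$ which is
the identity modulo $2$. We define integers
$$
\tau(\xi)=\Tr(z\mid A\otimes_B\operatorname{Frac}B),\qquad
\sigma(\xi)=\Tr(a\mid A\otimes_B\operatorname{Frac}B),
$$
where $z$ acts by multiplication. Statements about $\sigma$ refer to symmetric
systems.

\begin{Lemma}\label{l:restrict}
Let $S'\subset S$ be obtained by giving integer values to some of the
coordinates, and let $\xi$ be an admissible point over $S'$. Assume that $\xi$
is non-trivial, or that $\cX\to S$ is flat at the central points of
characteristic $0$ over $S'$. Then restricting the system to $S'$ does not
change $\tau(\xi)$ or $\sigma(\xi)$.
\end{Lemma}

\begin{proof}
Let $\mathfrak p\subset B$ be the prime ideal of $S'$; it does not contain $2$.
Restriction replaces $A$ and $B$ by their quotients by $\mathfrak p$. All
points of $\Spec A$ are isolated in their fibres, and a central point can
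specialise to $\xi$ only if $\xi$ is trivial. By Proposition~\ref{p:flat},
$A_{\mathfrak p}$ is free over $B_{\mathfrak p}$. The eigenspaces of the
involutions $z$ and $a$ are direct summands, so they are free too.
\end{proof}

\begin{Lemma}\label{l:generic}
Let $\xi$ be admissible and let $\eta$ be the generic point of $S\otimes\F_2$.
There is a finite list $\xi_1,\dots,\xi_r$ of admissible points over $\eta$,
each specialising to $\xi$, such that
$$\tau(\xi)=\sum_j\tau(\xi_j),\qquad\sigma(\xi)=\sum_j\sigma(\xi_j).$$
Repetitions are allowed. If a section of $\cX$ over $S\otimes\F_2$ passes
through $\xi$, then its generic point occurs exactly once.
\end{Lemma}

\begin{proof}
Let $B'$ be the strict henselisation of $B$ at the prime $2B$; it is also that
of $S$ at $\eta$. The finite $B'$-algebra $A\otimes_BB'$ is a product of local
rings, one for each geometric point of $\Spec A$ over $\eta$. They are strict
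henselisations of $\cX$ at points $\xi_j$, and $a$ preserves each of them
because it is trivial modulo $2$. Now take traces. A section through $\xi$ maps
the connected scheme $\Spec B/2B$ into $\Spec A$, and its generic point
supports exactly one geometric point.
\end{proof}

We call a point of $\cX$ of characteristic $2$ \emph{dihedral} if it is
irreducible and, after conjugation, $\rho$ sends even elements to diagonal
matrices and odd elements to antidiagonal ones.

\begin{Lemma}\label{l:types}
If a point of $\cX$ of characteristic $2$ is neither trivial nor dihedral, then
there is an adapted basis for which $\tr u_1\neq0$ at that point.
\end{Lemma}

\begin{proof}
We work at the given point, where $\rho(N)$ is scalar. The algebra $\mathcal B$
generated by $u_2,\dots,u_g$ is spanned by $I$, the $u_i$, and the $u_iu_j$,
with $i,j\ge2$. By Remark~\ref{r:adapted} we can replace $x_1$ by $x_1x_i$ or
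by $x_1x_ix_j$ modulo $N$. So if the conclusion fails, then $\tr(u_1b)=0$ for
all $b\in\mathcal B$. This gives $u_1bu_1^{-1}=\operatorname{adj}b$ on
$\mathcal B$. Thus $u_1$ normalises $\mathcal B$, and $\mathcal B$ is
commutative because $\operatorname{adj}$ reverses products.

Suppose that the point is reducible, so that all matrices are diagonal. In
characteristic $2$, a diagonal matrix of trace $0$ is scalar. Hence $u_1$ and
$\mathcal B$ are scalar, and the point is trivial.

Suppose that it is irreducible. Then $\mathcal B$ is not scalar. Nor does it
have a unique invariant line, since $u_1$ would preserve that line. So
$\mathcal B$ is the diagonal algebra, $u_1$ exchanges its two lines, and the
point is dihedral.
\end{proof}

\begin{Proposition}\label{p:ordinary}
If an admissible point $\xi$ of a symmetric system is neither trivial nor
dihedral, then $\tau(\xi)=\sigma(\xi)=0$.
\end{Proposition}

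\begin{proof}
Choose a basis as in Lemma~\ref{l:types}. The function $\tr u_1$ is a unit of
$A$, and $a$ changes its sign. Multiplication by it exchanges the two
eigenspaces of $a$, so $\sigma(\xi)=0$.

The eigenvalues $\ell,\ell'$ of $u_1$ are distinct at $\xi$, where
$\ell-\ell'=\tr u_1$. Replace $U$ by an \'etale neighbourhood of $\xi$ on which
they are defined and $\ell-\ell'$ is invertible. This does not change $\tau$.
Let $\pi=(u_1-\ell'I)/(\ell-\ell')$ be the projection onto an eigenline.
Introduce an invertible parameter $t$ and replace $r_1$ by
$$r_1\big(t\pi+t^{-1}(I-\pi)\big).$$
The new factor has determinant $1$ and is a linear combination of $I$ and
$u_1$, so we obtain a system over $S\times\mathbb G_m$. At $t=1$ it is the
previous system. At $t=-1$ it has the same solutions, but $z$ is replaced by
$-z$. Since $1=-1$ in characteristic $2$, the point $(\xi,1)$ belongs to both
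restrictions. Lemma~\ref{l:restrict} gives $\tau(\xi)=-\tau(\xi)$.
\end{proof}

\section{Closed manifolds}\label{s:closed}

In this section $\cX$ is the scheme of solutions of the main system. Its
$k$-points over $\mathbf1$ are the characters of $\pi_1(M)$ over $k$, because
$I$ is the only scalar in $\SL(k)$. An isolated character $\bar\chi$ thus gives
an admissible point $\xi$. After restriction to $\mathbf1$, the ring
$A\otimes_B\C$ consists of $2^g/|H^1|$ copies of each $\cO^w_{\bar\chi}$; in
particular these are finite dimensional.

If $\bar\chi$ is trivial and isolated, then $H_1(M;\Z)$ is finite. So by
Proposition~\ref{p:flat}, Lemma~\ref{l:restrict} applies to $\xi$ in all cases.
By \eqref{e:z}, the numbers $\tau(\xi)$ and $\sigma(\xi)$ are the two sides of
\eqref{e:identity} multiplied by $2^g/|H^1|$. In the same way,
Lemma~\ref{l:spherical} gives
\begin{equation}\label{e:base}
\tau=\sigma=2^{g-1}\quad
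\text{at the trivial point and at the dihedral point over }\mathbf0.
\end{equation}

\begin{Proposition}\label{p:dihedral}
At every admissible dihedral point $\xi$ of $\cX$ we have
$\tau(\xi)=\sigma(\xi)$.
\end{Proposition}

\begin{proof}
Let $\xi_0$ be the dihedral point over $\mathbf0$. We first choose an adapted
basis in which $u_2,\dots,u_g$ are non-scalar both at $\xi$ and at $\xi_0$. At
each of these points, the ratio of the diagonal entries is a non-trivial
character of the abelianisation $\Z^{g-1}$ of $\langle x_2,\dots,x_g\rangle$. A
group is not the union of two proper subgroups, so some primitive vector $b$
lies in neither kernel. Complete it to a basis. The two characters have order
at least $3$ on $b$, since we are in characteristic $2$. Hence, for every other
basis vector $b'$, one of $b'$, $b'+b$, $b'+2b$ lies in neither kernel. Lift
the resulting basis to the free group and apply Remark~\ref{r:adapted}.

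Now apply deformed twists along $x_2,\dots,x_g$, replacing $r_i$ by
$r_i((1-\beta_i)I+\beta_iu_i)$. This gives a symmetric system over
$S^+=S\times\A^{g-1}$, with scheme of solutions $\cX^+$. By
Lemma~\ref{l:restrict} we may compute $\tau$ and $\sigma$ at $\xi$ and $\xi_0$
in $\cX^+$. Let $\mathcal D$ be the set of dihedral points of $\cX^+$ at which
$\tr u_i\ne0$ for all $i\ge2$. It contains $\xi$ and $\xi_0$.

We claim that $\mathcal D$ is the image of an irreducible $\F_2$-variety.
Deformed twists along even curves, and their inverses, preserve the property
that even elements are diagonal and odd ones antidiagonal. So at a dihedral
point $\phi$ has this property too. Take a basis of $\pi_1(V)$ with exactly one
odd element. After conjugation, $\phi$ sends it to
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and such
representations $\phi$ form a torus $\mathbb G_m^{g-1}$.

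For $\phi$ in this torus, $\rho(\partial)=I$ says that the diagonal matrix
$r_1$ commutes with the antidiagonal matrix $u_1$. Hence $r_1$ is automatically
scalar. For $i\ge2$, let $u_i^\pm$ and $r_i^\pm$ be the diagonal entries before
the last twists; they are functions of $(\phi,\alpha)$. The remaining equations
are
$$
\beta_i\big(r_i^+(u_i^+-1)-r_i^-(u_i^--1)\big)=r_i^--r_i^+,\qquad i\ge2.
$$
If the coefficient of $\beta_i$ vanishes at a solution, then $r_i^+=r_i^-$, and
hence $u_i^+=u_i^-$, which is excluded. So the solutions form an open subset of
the graph of a rational map on $\mathbb G_m^{g-1}\times\A^m_{\F_2}$. This
proves the claim.

Let $\delta\in\mathcal D$ be the image of the generic point. If a point of
$\mathcal D$ lies over the generic point of $S^+\otimes\F_2$, then so does
$\delta$; if that point is admissible as well, it equals $\delta$. Apply
Lemma~\ref{l:generic} to $\xi$ and to $\xi_0$. The points in the two lists have
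$\tr u_i\neq0$ for $i\ge2$. Each of them therefore either equals $\delta$ or
contributes nothing, by Proposition~\ref{p:ordinary}. By \eqref{e:base},
$\delta$ occurs in the list of $\xi_0$ and $\tau(\delta)=\sigma(\delta)$. Hence
$\tau(\xi)=\sigma(\xi)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:identity}]
By Propositions~\ref{p:ordinary} and~\ref{p:dihedral}, the difference
$\tau-\sigma$ vanishes at all non-trivial admissible points of $\cX$. It
remains to treat an isolated trivial character.

The trivial representation is a solution for every $\alpha$, because deformed
twists do not change it. It defines a section of $\cX$ over $S\otimes\F_2$; let
$\omega$ be its generic point. By Lemma~\ref{l:generic}, the value of
$\tau-\sigma$ at any admissible trivial point is
$\tau(\omega)-\sigma(\omega)$. This value is zero over $\mathbf0$ by
\eqref{e:base}, hence also over $\mathbf1$.
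\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
By Proposition~\ref{p:tree}, $\pi_1(M)$ has finitely many characters over $k$,
and all twisted characters over $\C$ take integral values. Summing
\eqref{e:identity} over $\bar\chi$ gives
$$
\sum_w(-1)^{\langle a\cup w,[M]\rangle}\dim\C[X^w(M)]
=\sum_w\Tr(a\mid\C[X^w(M)])
$$
for $a\neq0$, and this is obvious for $a=0$. Average over $a\in H^1$. By
Poincar\'e duality the left-hand side becomes $\dim\C[X^0(M)]$. By
\eqref{e:pgl} the right-hand side becomes $\dim\C[X_{\PGL}(M)]$.
\end{proof}

\section{Parabolic characters of knots}\label{s:knots}

Let $\Gamma$ be the group of a knot $K\subset{\mathbf S}^3$ and let
$a\colon\Gamma\to\Z/2$ be the non-trivial homomorphism. The irreducible complex
characters fixed by $a$ are those of the binary dihedral representations. There
are $(\det K-1)/2$ of them \cite[Theorem~10]{Klassen}. They satisfy
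$\rho(\mu)^2=-I$, and $\rho(\lambda)=I$ because $\lambda$ lies in the second
derived subgroup.

Their eigenvalues on the commutator subgroup are roots of unity of odd order,
and these are in bijection with $k^\times$ under reduction. Hence reduction is
a bijection from the binary dihedral characters to the irreducible characters
over $k$ with dihedral image.

\begin{Lemma}\label{l:curve}
At an irreducible character, $X(\Gamma)$ has dimension at least $1$. If
equality holds, it is Cohen--Macaulay there.
\end{Lemma}

\begin{proof}
Write $K$ as the closure of a braid on $n$ strands. Let $L$ be the smooth
variety, of dimension $2n+1$, of irreducible $n$-tuples of non-scalar matrices
in $\SL(\C)$ with a common trace. The irreducible representations of $\Gamma$
form the fixed subscheme of the braid acting on $L$. The braid preserves the
map $L\to\C\times\SL(\C)$ given by the common trace and the product. This map
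is a submersion: when the matrices move in their conjugacy classes, the
cokernel of the differential of the product is dual to their centraliser in
$\mathfrak{sl}_2$, which is zero. So the fixed subscheme is locally defined by
$2n-3$ equations. It has dimension at least $4$, and is a complete intersection
where equality holds. Finally, it is a principal $\PGL(\C)$-bundle over the
irreducible part of $X(\Gamma)$.
\end{proof}

\begin{Lemma}\label{l:fixed}
Let $M$ be obtained by $2/q$-surgery on $K$, with $q$ odd. If a binary dihedral
character is an isolated point of $X^w(M)$, then $a$ has trace $1$ on its local
ring.
\end{Lemma}

\begin{proof}
Twisting the representation by $a$ amounts to conjugating it by
$h=\operatorname{diag}(i,-i)$. The Kuranishi model \cite{GM} presents the local
ring as the ring of formal functions on $H^1(M;\mathfrak{sl}_2)$ modulo the
components of a map to $H^2(M;\mathfrak{sl}_2)$. The model can be chosen
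equivariant, with $a$ acting through $\operatorname{Ad}h$.

The fixed line of $\operatorname{Ad}h$ is the sign module $\C_a$. We have
$H^1(M;\C_a)\subset H^1(\Gamma;\C_a)=0$, because $\det K\neq0$. So $a$ acts as
$-1$ on $H^1(M;\mathfrak{sl}_2)$ and on its dual $H^2(M;\mathfrak{sl}_2)$. Let
$n$ be their dimension. The local ring $\cO$ is then a finite dimensional
quotient of a power series ring in $n$ odd variables by $n$ odd equations,
which form a regular sequence. Compute the alternating trace of $a$ on
$\operatorname{Tor}_*(\cO,\C)$ over this power series ring. The Koszul complex
of the variables gives $2^n\Tr(a\mid\cO)$, and that of the equations gives
$2^n$.
\end{proof}

The passage from a Dehn filling to parabolic characters below is a local form
of the counting of zeros on curves of characters used in \cite{CGLS}.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $R$ be the completion of $\cT(\Gamma)\otimes W$ at $\bar\chi$. By
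hypothesis $R/(2,t_\mu)$ is artinian. Hence $R$ is finite over $W[[t_\mu]]$,
and the numbers $n_\pm(\bar\chi)$ are finite. The maximal ideals of $R[1/2]$
come from the characters reducing to $\bar\chi$, which are irreducible, and its
completed local rings there are those of the character scheme. By
Lemma~\ref{l:curve}, $R[1/2]$ is Cohen--Macaulay of pure dimension $1$, or is
zero.

By Proposition~\ref{p:traces} there is a representation
$\rho\colon\Gamma\to\SL(R)$ with traces $t_\gamma$. Let $q$ be odd. The
reduction of $\rho(\mu)$ is not scalar, so its commutant has basis $I$,
$\rho(\mu)$, and
$$\rho(\mu^2\lambda^q)=pI+b\rho(\mu),\qquad p,b\in R.$$
The involution $a$ of $R$ fixes $p$ and changes the sign of $b$. Taking
determinants gives $p^2+pb\,t_\mu+b^2=1$. For $\zeta=p+b$ this reads
\begin{equation}\label{e:quadric}
1-\zeta^2=p\,b\,(t_\mu-2).
\end{equation}

We choose $q$ so that $R/(2,1-\zeta^2)$ is artinian. To see that this is
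possible, consider a one-dimensional component of $\Spec R/2R$. On it $t_\mu$
is non-zero and not a unit, hence transcendental, so $\rho(\mu)$ has infinite
order. The vanishing of $b$ or of $p$ on it means that
$\rho(\mu^2\lambda^q)=I$ or $\rho(\mu\lambda^q)=I$. Each of these can happen
for at most one $q$.

The element $\zeta-1$ lies in the maximal ideal, and $R$ is finite over
$W[[\zeta-1]]$. Being Cohen--Macaulay of pure dimension $1$, the ring $R[1/2]$
is flat over the Dedekind domain $W[[\zeta-1]][1/2]$. Its fibres at $\zeta=1$
and at $\zeta=-1$ therefore have the same dimension. So multiplication by
$\zeta$ has trace $0$ on $R[1/2]/(1-\zeta^2)$. The three factors in
\eqref{e:quadric} are not zero divisors in $R[1/2]$, whence
\begin{equation}\label{e:three}
\Tr(\zeta\mid R[\tfrac12]/(p))+\Tr(\zeta\mid R[\tfrac12]/(b))
+\Tr(\zeta\mid R[\tfrac12]/(t_\mu-2))=0.
\end{equation}

Modulo $p$ we have $a(\zeta)=-\zeta$, so the first term is zero. Modulo
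$t_\mu-2$ we have $2\zeta=t_{\mu^2\lambda^q}$. As $q$ is odd, the value of
$\zeta$ at a parabolic character $\chi$ is $\chi(\lambda)/2$. So the third term
is $n_+(\bar\chi)-n_-(\bar\chi)$.

It remains to compute the second term. If $b$ is a unit, this term is zero.
Moreover $\bar\chi$ is then not dihedral, since its representation does not
kill $\mu^2\lambda^q$, and we are done.

Otherwise $\bar\chi$ is a character of the manifold $M$ obtained by
$2/q$-surgery, and it is isolated because $R/(2,b)$ is artinian. Let $w$ be the
non-zero class in $H^2(M;\Z/2)$, which is dual to the core of the surgery. The
equation $b=0$ says that $\rho(\mu^2\lambda^q)$ is scalar, and this scalar is
$\zeta$. Hence $R/(b)\otimes_W\C=\cO^0_{\bar\chi}\times\cO^w_{\bar\chi}$, with
$\zeta=1$ on the first factor and $\zeta=-1$ on the second. By \eqref{e:three}
and Proposition~\ref{p:identity},
$$
n_-(\bar\chi)-n_+(\bar\chi)=\dim\cO^0_{\bar\chi}-\dim\cO^w_{\bar\chi}
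=\Tr(a\mid\cO^0_{\bar\chi}\times\cO^w_{\bar\chi}).
$$
Only the fixed points of $a$ contribute to this trace, and every binary
dihedral character belongs to $X^w(M)$. By Lemma~\ref{l:fixed}, the trace is
the number of binary dihedral characters reducing to $\bar\chi$. This is $1$ if
$\bar\chi$ is dihedral and $0$ otherwise.
\end{proof}

\begin{remark}
For the trefoil, $R=W[[t_\mu]]$ and, with a suitable orientation,
$\rho(\lambda)=-\rho(\mu)^{-6}$. With $q=1$ we get $b=t_\mu^3-2t_\mu$ and
$p=-t_\mu^4+3t_\mu^2-1$. At the three zeros of $b$ the values of $\zeta$ are
$-1,1,1$, in agreement with $n_-=1$ and $n_+=0$. These zeros are the three
irreducible twisted characters of $O^*$ in Lemma~\ref{l:spherical}.
\end{remark}

\begin{Lemma}\label{l:irreducible}
Let $\chi$ be an irreducible character of $\Gamma$ with values in the valuation
ring of $\C$, and with $\chi(\mu)\in\{0,2\}$. Then its reduction is
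irreducible.
\end{Lemma}

\begin{proof}
The representation can be conjugated into $\SL$ of the ring of integers of a
finite extension of $W[1/2]$. Suppose that its reduction is reducible. The
diagonal characters of the reduction are trivial on $\mu$, hence on $\Gamma$.
Modulo each power of the maximal ideal, the image of $\Gamma$ is then a finite
$2$-group. It has cyclic abelianisation, so it is cyclic. Thus the
representation is abelian, a contradiction.
\end{proof}

We can now sum Theorem~\ref{thm:local} over $\bar\chi$.

\begin{Corollary}\label{c:integral}
Let $K$ be a knot with finitely many characters $\bar\chi$ over $k$ such that
$\bar\chi(\mu)=0$. Then the parabolic characters with values in the valuation
ring of $\C$ contribute exactly $(\det K-1)/2$ to $n_--n_+$.
\end{Corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In any characteristic, an irreducible representation with $\tr\rho(\mu)=2$ has
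all its peripheral traces equal to $\pm2$. As $K$ is small,
Proposition~\ref{p:tree} shows that all its traces are integral. Hence there
are finitely many such characters in characteristic $2$, and all parabolic
characters over $\C$ take values in the valuation ring.
Corollary~\ref{c:integral} concludes the proof.
\end{proof}

The local formula also determines when positive characters exist. These are the
irreducible boundary-unipotent characters, which were observed in \cite{CKKY}
for most knots with at most $12$ crossings.

\begin{Corollary}
Let $K$ be a small knot.
\begin{enumerate}
\item There are at least $(\det K-1)/2$ distinct parabolic characters with
$\chi(\lambda)=-2$.
\item Let $n_0$ be the number of irreducible characters with $\chi(\mu)=0$,
counted with multiplicity. Then $2n_+=n_0-(\det K-1)/2$. In particular, $n_+=0$
if and only if all these characters are binary dihedral and have multiplicity
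one.
\end{enumerate}
\end{Corollary}

\begin{proof}
The first claim holds because $n_-(\bar\chi)\geq1$ for each dihedral
$\bar\chi$.

The meridian of a small knot in ${\mathbf S}^3$ is not a boundary slope
\cite[Theorem~2.0.3]{CGLS}. By Proposition~\ref{p:tree} and
Lemma~\ref{l:irreducible}, the characters counted by $n_0$ are therefore
integral and have irreducible reductions. For each $\bar\chi$, the ring
$R[1/2]$ above is finite and flat over $W[[t_\mu]][1/2]$. Its fibres at
$t_\mu=0$ and at $t_\mu=2$ have the same dimension, so $n_0=n_-+n_+$. The
second claim now follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
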